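# Of filters, shocks and the direction of time: A moment-free spectral approach to the identification of linear processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the law of a non-Gaussian linear process determines its filter, up to a shift and a scale factor, as soon as the series defining the process converges. Earlier results required a finite variance and an almost everywhere positive spectral density, or innovations attracted to a stable law, or a special form of the filter. Our result holds in every dimension and for any finite number of independent shocks, which may exceed the number of observed series, even in the presence of arbitrary Gaussian noise. For vector shocks with dependent coordinates and no Gaussian direction, we describe all full-rank representations. A characterization of time reversibility follows. The proofs rest on *polyspectral kernels*. Like the copula spectral density kernels of Dette, Hallin, Kley and Volgushev, these are built from bounded transforms of the data and exist without moments. Like classical polyspectra, they factorize along the transfer function.

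*Keywords:* blind deconvolution; heavy tails; identification; linear process; polyspectra; time reversibility

## 1. Introduction

### 1.1. The identification problem

Noncausal autoregressions, nonfundamental macroeconomic models and blind deconvolution all start from a representation

$$Y_t=\sum_{j\in\mathbb Z}a(t-j)\,\varepsilon_j,\qquad t\in\mathbb Z,\tag{1.1}$$

with an unknown filter $a$ and unobserved i.i.d. shocks $\varepsilon_j$. Call two filters *equivalent* if $b=c\,a(\cdot+\tau)$ for some $c\ne0$ and $\tau\in\mathbb Z$. Equivalent filters cannot be told apart, because the shocks can be rescaled and relabelled. With Gaussian shocks the whole phase of the transfer function is lost as well.

For non-Gaussian shocks, the known uniqueness theorems come with hypotheses on moments, tails or zeros of the spectrum. Are these hypotheses needed? Does the mere convergence of (1.1) suffice? And what is identified when several shocks, possibly with very different tails, are superposed in the same series? To our knowledge these questions have remained open. This paper answers them.

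### 1.2. Spectra without moments

The classical route to the phase goes through polyspectra. If $A$ is the transfer function and $\kappa_m$ the $m$th cumulant of the shocks, the polyspectrum of order $m$ is proportional to

$$\kappa_m\,A(\omega_1)\cdots A(\omega_m),\qquad \omega_1+\dots+\omega_m=0\tag{1.2}$$

(Brillinger [2], Lii and Rosenblatt [17]). This formula is of no use when $\kappa_m$ vanishes or does not exist.

Our way around this obstacle resembles that of Dette, Hallin, Kley and Volgushev [7]. They replace the observations by the bounded transforms $I\{Y_t\le x\}$ and retain, at each frequency, a whole *kernel* indexed by the levels $x$. Boundedness removes the moment conditions. Varying the levels recovers information that a single covariance misses, including pairwise time irreversibility.

Our construction differs in two respects. First, their kernels describe bivariate laws, and these do not determine a filter (Example 4.1), so we pass to higher orders. Second, we use complex exponentials instead of indicators, as Hong [14] does at order two, because they factorize over independent shocks. The role of the level is played by the amplitude of one additional harmonic.

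The resulting kernels satisfy (1.2) for every convergent linear process. The number $\kappa_m$ is replaced by a family of coefficients, which all vanish only in the Gaussian case.

### 1.3. Review of related literature

Weiss [18] characterized time reversibility for causal ARMA processes. Findley [9] proved uniqueness of the filter when all moments are finite and the spectral density is almost everywhere positive. Hallin, Lefèvre and Puri [13] related that result to reversibility. Cheng [5, 6] reduced the moment condition to a finite variance, keeping the spectral condition.

Breidt and Davis [1] extended Weiss's theorem under regularity conditions on the filter. Kanter [16] covers symmetric stable shocks. Gouriéroux and Zakoïan [12] proved uniqueness for shocks in the domain of attraction of an $\alpha$-stable law with $\alpha<2$.

For multivariate series, Chan and Ho [3] and Chan, Ho and Tong [4] assume a finite variance and a nonsingular spectral density. They also require either cumulant conditions or identically distributed independent coordinates. Their results underlie the identification of nonfundamental structural models by Gouriéroux, Monfort and Renne [11]. For finitely many sources and no dynamics, uniqueness without moments is classical (Kagan, Linnik and Rao [15, Chapter 10]; see Forré [10] for a recent account).

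One ingredient of our construction is the use of derivatives of a log-characteristic function away from the origin as substitutes for cumulants. This idea is known in signal processing: see Yeredor [19] and, for finite filters, Eidinger and Yeredor [8]. In our setting those derivatives need not exist, the logarithm is only defined locally, and the filter need not be summable. Handling these three difficulties is the purpose of Section 2.

### 1.4. Outline of the paper

Section 2 introduces the kernels and computes them. Section 3 contains the identification theorems and the characterization of reversibility. Section 4 gives examples and marks the limits of the results. Auxiliary arguments are collected in two appendices.

## 2. A moment-free approach to polyspectra

### 2.1. The model

Write $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $H_m=\{\omega\in\mathbb T^m:\omega_1+\dots+\omega_m=0\}$. Integrals over these groups refer to Haar probability measure. A prime denotes transposition without conjugation, and $\|\cdot\|$ is the operator norm. Constants count as Gaussian.

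We consider $\mathbb R^d$-valued processes

$$Y_t=\sum_{\nu=1}^N\sum_{j\in\mathbb Z}a_\nu(t-j)\,\varepsilon_{\nu,j}+G_t,\tag{2.1}$$

where each $a_\nu$ is a nonzero sequence of real $d\times p_\nu$ matrices.

**Assumption (A1).** The $\varepsilon_{\nu,j}\in\mathbb R^{p_\nu}$ are independent. Their law depends only on $\nu$ and is not carried by an affine hyperplane. The process $G$ is Gaussian, possibly zero, and independent of the shocks. For each $\nu$ and $t$, the series over $j\ge0$ and over $j<0$ converge almost surely.

By Lemma A.1, the transfer functions $A_\nu(\omega)=\sum_ka_\nu(k)e^{i\omega k}$ exist in $L^2(\mathbb T)$. We fix Borel versions of them.

**Assumption (A2).** For each $\nu$ and almost every $\omega$, the matrix $A_\nu(\omega)$ is zero or has rank $p_\nu$.

For scalar shocks, (A2) holds automatically.

Let $\varphi_\nu$ be the characteristic function of $\varepsilon_{\nu,0}$. Choose $\rho>0$ such that $|\varphi_\nu(y)-1|\le1/2$ for $|y|\le\rho$ and all $\nu$. On this ball, let $u_\nu$ be the principal logarithm of $\varphi_\nu$.

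We use two classical facts (see [15, Chapter 1]).

- *Cramér's theorem:* if a sum of independent variables is Gaussian, so is each summand.
- *Marcinkiewicz's theorem:* a characteristic function that equals the exponential of a polynomial near the origin is Gaussian.

### 2.2. The polyspectral kernels

With $h(s)=(1-|s|)_+$, define the tapered Fourier transform

$$d_n(\omega)=\sum_th(t/n)\,e^{i\omega t}\,Y_t .$$

Fix $m\ge3$, a point $\omega\in H_m$ and an additional frequency $\lambda\in\mathbb T$. For $\zeta,z_1,\dots,z_m\in\mathbb C^d$, put

$$L_n(\zeta,z_1,\dots,z_m)=\log \mathrm E\exp\Big(i\operatorname{Re}\Big[\zeta'd_n(\lambda)+\sum_{l=1}^mz_l'd_n(\omega_l)\Big]\Big).$$

The logarithm is the continuous one vanishing at the origin, taken on a convex set where the expectation has no zero.

A *$\delta$-window* is a smooth real function $\chi$ on $\mathbb C^d$, with compact support in $\{|\zeta|<\delta\}$, such that $\chi(e^{i\theta}\zeta)=\chi(\zeta)$ for all $\theta$ and $\int\chi=0$. For $c_1,\dots,c_m\in\mathbb C^d$ and $r>0$, let

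$$K_n(r)=\frac1n\int_{\mathbb C^d}\int_{\mathbb T^m}L_n(\zeta,re^{i\theta_1}c_1,\dots,re^{i\theta_m}c_m)\,e^{-i(\theta_1+\dots+\theta_m)}\,d\theta\,\chi(\zeta)\,d\zeta .$$

This quantity depends only on the law of $Y$. The *polyspectral kernel* of order $m$ is the collection, indexed by $\lambda$ and $\chi$, of the limits

$$\mathfrak f_{\lambda,\chi}(\omega)[c_1,\dots,c_m]=\lim_{r\downarrow0}\,(2/r)^m\lim_{n\to\infty,\ n\in\mathcal S}K_n(r),\tag{2.2}$$

where $\mathcal S$ is a subsequence specified below.

To describe the limit, let $U$ be continuous on $\{y\in\mathbb R^p:|y|\le\rho\}$, and let $C$ be a complex $d\times p$ matrix with $\delta\|C\|\le\rho/4$. Define

$$\bar U(y)=2\int_0^1U(sy)\,ds,\qquad U^{C,\chi}(y)=\int\bar U(y+\operatorname{Re}C'\zeta)\,\chi(\zeta)\,d\zeta\quad(|y|<\rho/2).$$

If $C=0$, then $U^{C,\chi}=0$. If $C$ has rank $p$, the map $\zeta\mapsto\operatorname{Re}C'\zeta$ is onto $\mathbb R^p$, so $U^{C,\chi}$ is the convolution of $\bar U$ with a smooth function of compact support. In both cases $U^{C,\chi}$ is smooth. We regard its $m$th derivative at $0$ as a complex $m$-linear form on $\mathbb C^p$.

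**Theorem 2.1.** *Let (A1) and (A2) hold. There are an infinite set $\mathcal S\subset\mathbb N$, a set $\Omega\subset\mathbb T$ of full measure, and numbers $\delta(\lambda)>0$ with the following property. For every $m\ge3$, $\lambda\in\Omega$, $\omega\in H_m\cap\Omega^m$ and every $\delta(\lambda)$-window $\chi$, the limit (2.2) exists and*

$$\mathfrak f_{\lambda,\chi}(\omega)[c_1,\dots,c_m]=\sum_{\nu=1}^ND^mu_\nu^{A_\nu(\lambda),\chi}(0)\big[A_\nu(\omega_1)'c_1,\dots,A_\nu(\omega_m)'c_m\big].\tag{2.3}$$

*The same $\mathcal S$, $\Omega$ and $\delta(\cdot)$ can be used for any two given models.*

**Proof.** Put

$$A_{\nu,n,j}(\omega)=\sum_kh\Big(\frac{k+j}n\Big)a_\nu(k)e^{i\omega k},\qquad g_\nu(M)=\mathrm E\big(|M\varepsilon_{\nu,0}|^2\wedge1\big).$$

The coefficient of $\varepsilon_{\nu,j}$ in $d_n(\omega)$ is $e^{i\omega j}A_{\nu,n,j}(\omega)$. Lemma A.2 shows that

$$\sup_j\big\|A_{\nu,n,j}(\omega)-h(j/n)A_\nu(\omega)\big\|+\frac1n\sum_{|j|>2n}g_\nu\big(A_{\nu,n,j}(\omega)\big)\longrightarrow0\tag{2.4}$$

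in $L^1(\mathbb T)$. Choose $\mathcal S$ and $\Omega$ so that, at every point of $\Omega$ and for every $\nu$, (2.4) holds along $\mathcal S$ and the alternative in (A2) holds. Set

$$\delta(\lambda)=\frac{\rho}{4\,(1+\max_\nu\|A_\nu(\lambda)\|)}.$$

For two models, make these choices for all their components at once.

*Step 1: factorization.* Define

$$y_{\nu,j}=\operatorname{Re}\Big[e^{i\lambda j}A_{\nu,n,j}(\lambda)'\zeta+\sum_le^{i\omega_lj}A_{\nu,n,j}(\omega_l)'z_l\Big].$$

Fix a sufficiently small $r$. By (2.4), for all large $n\in\mathcal S$ we have $|y_{\nu,j}|\le\rho/2$ for all $\nu$ and $j$, throughout the compact convex set $|\zeta|\le\delta(\lambda)$, $|z_l|\le r|c_l|$. On that set,

$$|y_{\nu,j}'\varepsilon_{\nu,j}|\le W_{\nu,j}:=\delta(\lambda)\,|A_{\nu,n,j}(\lambda)\varepsilon_{\nu,j}|+r\sum_l|c_l|\,|A_{\nu,n,j}(\omega_l)\varepsilon_{\nu,j}|,$$

and (2.4) gives

$$\sum_{|j|>2n}\mathrm E(W_{\nu,j}^2\wedge1)=o(n).\tag{2.5}$$

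The products $\prod_{|j|\le J}\varphi_\nu(y_{\nu,j})$ are characteristic functions of almost surely convergent vectors, so they converge uniformly on our set. The limit has no zero, because no factor vanishes and $1-|\varphi_\nu(y_{\nu,j})|\le2\mathrm E(W_{\nu,j}^2\wedge1)$ is summable. Hence their continuous logarithms also converge uniformly, and

$$L_n=\sum_\nu\lim_{J\to\infty}\sum_{|j|\le J}u_\nu(y_{\nu,j})+q_n .$$

Here $q_n$ comes from $G$ and is a polynomial of degree at most two in the real and imaginary parts of the arguments. Since $m\ge3$, integration against $e^{-i\sum\theta_l}$ annihilates $q_n$.

*Step 2: distant shocks.* Drop the indices $\nu,j$. We have

$$|u(y)-(\varphi(y)-1)|\le|\varphi(y)-1|^2\le4\mathrm E(W^2\wedge1).$$

A Taylor expansion of $e^{iy'\varepsilon}$ on the event $\{W\le1\}$ therefore yields

$$\big|u(y)-i\,\mathrm E(y'\varepsilon\,I\{W\le1\})\big|\le6\,\mathrm E(W^2\wedge1).$$

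Put $z_l=re^{i\theta_l}c_l$. As $W$ does not depend on $\theta$, the subtracted term is a trigonometric polynomial of total degree at most one in $\theta$, so it too is annihilated. By (2.5), the indices $|j|>2n$ contribute $o(1)$ to $K_n(r)$.

*Step 3: nearby shocks.* In the term with index $j$, replace $\zeta$ by $e^{-i\lambda j}\zeta$ and $\theta_l$ by $\theta_l-\omega_lj$. This leaves $\chi$ unchanged. It also leaves $e^{-i\sum\theta_l}$ unchanged, because $\omega\in H_m$. The factors $e^{i\lambda j}$ and $e^{i\omega_lj}$ thus disappear.

By (2.4) and the uniform continuity of $u_\nu$, we may next replace $A_{\nu,n,j}$ by $h(j/n)A_\nu$, with an error that is $o(1)$ uniformly over $|j|\le2n$. What remains is a Riemann sum. Since $\int_{-2}^2u_\nu(h(s)y)\,ds=\bar u_\nu(y)$, we obtain

$$K_n(r)\longrightarrow\sum_\nu\int_{\mathbb T^m}u_\nu^{A_\nu(\lambda),\chi}\Big(r\operatorname{Re}\sum_le^{i\theta_l}A_\nu(\omega_l)'c_l\Big)e^{-i\sum\theta_l}\,d\theta .$$

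*Step 4: the limit in $r$.* Expand each smooth function $u_\nu^{A_\nu(\lambda),\chi}$ at $0$ up to order $m$. The terms of lower order are annihilated. In the term of order $m$, the coefficient of $e^{i\sum\theta_l}$ is $(r/2)^m$ times the $\nu$th summand of (2.3). The remainder is $O(r^{m+1})$. This proves (2.3). ∎

The next proposition explains why the whole kernel must be kept. As the window varies, the coefficients in (2.3) lose nothing but a polynomial. Its proof is given in Appendix A.

**Proposition 2.1.** *Let $C$ have rank $p$, and let $T$ be a homogeneous differential operator with constant coefficients. Suppose that, for some small $\delta>0$ and all $\delta$-windows $\chi$,*

$$TU^{C,\chi}(0)=0\qquad\text{and}\qquad\nabla TU^{C,\chi}(0)=0 .$$

*Then the distribution $TU$ is an affine function near the origin.*

## 3. Identification

### 3.1. Independent scalar shocks

**Theorem 3.1.** *Consider two $\mathbb R^d$-valued processes with scalar shocks,*

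$$Y_t=\sum_{\nu=1}^N\sum_ja_\nu(t-j)\varepsilon_{\nu,j}+G_t,\qquad Y_t^*=\sum_{\nu=1}^{N^*}\sum_jb_\nu(t-j)\eta_{\nu,j}+G_t^*,$$

*which satisfy (A1) and have the same law. Then every $a_\nu$ with a non-Gaussian shock is equivalent to some $b_{\nu'}$ with a non-Gaussian shock.*

*In particular, suppose that all shocks are non-Gaussian and that the filters within each representation are pairwise inequivalent. Then $N=N^*$ and, after a permutation, $b_\nu=c_\nu a_\nu(\cdot+\tau_\nu)$ for every $\nu$.*

The conditions in the second part are only a normalization: Gaussian shocks can be moved into $G$, and shocks with equivalent filters can be merged. No relation between $N$ and $d$ is required.

**Proof.** *Step 1: comparing kernels.* After rescaling and relabelling shocks, we may assume that any two equivalent filters among the $a_\nu$ and $b_\nu$ are equal. Let $f_1,\dots,f_P$ be the distinct filters, with transfer functions $F_1,\dots,F_P$. Write $w_\nu$ for the log-characteristic function of $\eta_{\nu,0}$, and set

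$$U_k=\sum_{\nu:\,a_\nu=f_k}u_\nu-\sum_{\nu:\,b_\nu=f_k}w_\nu .$$

The quantities $K_n(r)$ are the same for $Y$ and $Y^*$. Theorem 2.1 therefore gives, for $m\ge3$, $\lambda\in\Omega$ and every $\delta(\lambda)$-window $\chi$,

$$\sum_{k=1}^PD^mU_k^{F_k(\lambda),\chi}(0)\;F_k(\omega_1)\otimes\dots\otimes F_k(\omega_m)=0\quad\text{for almost all }\omega\in H_m .$$

By Lemma A.3, there is an $m_0\ge3$, depending only on the filters, such that these $P$ tensor products are linearly independent whenever $m\ge m_0$. For such $m$, every coefficient in the last display vanishes.

*Step 2: conclusion.* Fix $k$ and choose $\lambda\in\Omega$ with $F_k(\lambda)\ne0$. Proposition 2.1, applied with $T=(d/dy)^{m_0}$, shows that $U_k$ is a polynomial near $0$.

Suppose that every $\eta_\nu$ attached to $f_k$ is Gaussian, which includes the case where there is none. Then $\sum_{\nu:\,a_\nu=f_k}u_\nu$ is a polynomial near $0$. By the theorems of Marcinkiewicz and Cramér, every $\varepsilon_\nu$ attached to $f_k$ is Gaussian. This is the first assertion. The second follows by exchanging $Y$ and $Y^*$. ∎

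### 3.2. Vector shocks and the law of the innovations

If a vector shock splits into independent blocks, the blocks can be delayed by different amounts without changing the law of the shock sequence. The next theorem shows that, for full-rank filters, this is the only new ambiguity. It also identifies the law of the shocks.

**Theorem 3.2.** *Let $Y_t=\sum_ja(t-j)\varepsilon_j$ and $Y_t^*=\sum_jb(t-j)\eta_j$ satisfy (A1), with shocks in $\mathbb R^p$ and transfer functions $A,B$ of rank $p$ almost everywhere. Assume that $x'\varepsilon_0$ is non-Gaussian for every $x\ne0$.*

*If $Y$ and $Y^*$ have the same law, there are an invertible real matrix $M$, a vector $\mu\in\mathbb R^p$, and finitely many real projections $\Pi_k$, indexed by integers, with $\sum_k\Pi_k=I$ and $\Pi_k\Pi_l=0$ for $k\neq l$, such that:*

1. *$b(t)=\sum_ka(t-k)\Pi_kM$ for all $t$;*
2. *the vectors $\Pi_k\varepsilon_0$ are mutually independent, and $M\eta_0\overset d=\varepsilon_0+\mu$.*

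**Proof.** We prove assertion 1 here in two steps. Assertion 2 is proved in Appendix B.

Shrink $\Omega$ so that $A$ and $B$ have rank $p$ on it, and fix $\lambda\in\Omega$. Let $u,w$ be the log-characteristic functions of $\varepsilon_0,\eta_0$. Put $\kappa_{m,\chi}=D^mu^{A(\lambda),\chi}(0)$ and $\kappa^*_{m,\chi}=D^mw^{B(\lambda),\chi}(0)$. By Theorem 2.1, for $m\ge3$ and $\omega\in H_m\cap\Omega^m$,

$$\kappa_{m,\chi}[A(\omega_1)'c_1,\dots,A(\omega_m)'c_m]=\kappa^*_{m,\chi}[B(\omega_1)'c_1,\dots,B(\omega_m)'c_m].\tag{3.1}$$

*Step 1: nondegeneracy.* Let $\mathcal Z$ be the space of those $x\in\mathbb C^p$ for which $\kappa_{m,\chi}[x,\cdot,\dots,\cdot]=0$ for $m=3,4$ and all $\chi$. We claim that $\mathcal Z=\{0\}$.

Since $u(-y)$ is the complex conjugate of $u(y)$, and $\chi$ is real and even, the forms $i^{-m}\kappa_{m,\chi}$ have real coefficients. Thus $\mathcal Z$ is spanned by real vectors. For real $x\in\mathcal Z$, Proposition 2.1 with $T=\partial_x^3$ gives $\partial_x^5u=0$ near the origin. By mollification, $s\mapsto u(sx)$ is then a polynomial near $0$. Hence $x'\varepsilon_0$ is Gaussian, and $x=0$. This proves the claim.

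Every $\omega_1\in\Omega$ can be completed to a point of $H_m\cap\Omega^m$, and the maps $A(\omega_l)'$ are onto. So (3.1) and the claim show that $B(\omega_1)'c=0$ implies $A(\omega_1)'c=0$. As the ranks agree,

$$A(\omega)'=Q(\omega)B(\omega)',\qquad\omega\in\Omega,$$

for a measurable invertible $p\times p$ matrix $Q(\omega)$. Equation (3.1) becomes

$$\kappa_{m,\chi}[Q(\omega_1)x_1,\dots,Q(\omega_m)x_m]=\kappa^*_{m,\chi}[x_1,\dots,x_m].\tag{3.2}$$

*Step 2: the form of $Q$.* Fix $s\in\mathbb T$. For $\omega\in\Omega_s:=\Omega\cap(\Omega-s)$, put $P_s(\omega)=Q(\omega+s)Q(\omega)^{-1}$.

Let $m\in\{3,4\}$ and $\omega_1\in\Omega_s$. For almost every $\omega_2$, there are $\omega_3,\dots,\omega_m$ such that both $(\omega_1+s,\omega_2,\omega_3,\dots)$ and $(\omega_1,\omega_2+s,\omega_3,\dots)$ belong to $H_m\cap\Omega^m$. Compare (3.2) at these two points and replace $x_l$ by $Q(\omega_l)^{-1}x_l$. This gives

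$$\kappa_{m,\chi}[P_s(\omega_1)x_1,x_2,\dots,x_m]=\kappa_{m,\chi}[x_1,P_s(\omega_2)x_2,\dots,x_m].$$

Any two values of $\omega_1$ admit a common $\omega_2$. Since $\mathcal Z=\{0\}$, the matrix $P_s(\omega_1)=:P_s$ does not depend on $\omega_1$.

Thus, for every $s$, we have $Q(\omega+s)=P_sQ(\omega)$ almost everywhere. It follows that $s\mapsto P_s=\int P_s(\omega)\,d\omega$ is a measurable homomorphism from $\mathbb T$ to $GL_p(\mathbb C)$. Such a homomorphism is continuous, hence a direct sum of characters:

$$P_s=\sum_ke^{-iks}E_k,$$

with finitely many complementary projections $E_k$.

The function $P_\omega^{-1}Q(\omega)$ is invariant, up to null sets, under every translation. It therefore equals a constant invertible matrix $C$ almost everywhere. Since the filters are real, $Q(-\omega)$ is the conjugate of $Q(\omega)$, so the Fourier coefficients $E_kC$ of $Q$ are real. Hence their sum $C$ is real, and so are the $E_k$. Assertion 1 follows with $\Pi_k=E_k'$ and $M=(C')^{-1}$. ∎

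For the model (1.1), the two theorems combine as follows.

**Corollary 3.1.** *Let the series (1.1) converge almost surely, with scalar i.i.d. non-Gaussian shocks. If $\sum_jb(t-j)\eta_j$ is another such series, with arbitrary scalar i.i.d. shocks and the same law, then $b=c\,a(\cdot+\tau)$ for some $c\ne0$ and $\tau\in\mathbb Z$. If, in addition, $A\ne0$ almost everywhere, then $c\eta_0\overset d=\varepsilon_0+\mu$ for some $\mu$.*

### 3.3. Time reversibility

A process is *reversible* if $(Y_{-t})_{t}$ and $(Y_t)_{t}$ have the same law.

**Corollary 3.2.** *Let the series (1.1) converge almost surely, with $a\neq0$ and scalar i.i.d. non-Gaussian shocks. Then $Y$ is reversible if and only if, for some $\tau\in\mathbb Z$, one of the following holds:*

1. *$a(-k)=a(k+\tau)$ for all $k$;*
2. *$a(-k)=-a(k+\tau)$ for all $k$, and the processes $Y$ and $-Y$ have the same law.*

*If $A\ne0$ almost everywhere, the last condition in case 2 holds exactly when $\varepsilon_0$ is symmetric about some point. A causal filter with infinitely many nonzero coefficients never gives a reversible process.*

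**Proof.** The reversed process has filter $a(-\,\cdot)$ and the same shock law. If $Y$ is reversible, Corollary 3.1 gives $a(-\,\cdot)=c\,a(\cdot+\tau)$, and comparing $\ell^2$ norms gives $c=\pm1$. Conversely, this relation implies that the reversed process has the law of $cY$. This proves the equivalence. The same relation forces a causal filter to have finite support.

Now let $c=-1$ and $A\ne0$ almost everywhere. If $Y\overset d=-Y$, Corollary 3.1 with $b=a$ and $\eta=-\varepsilon$ gives $-\varepsilon_0\overset d=\varepsilon_0+\mu$.

Conversely, let $\varepsilon_0-\mu_0$ be symmetric. By Lemma A.1 and the three-series theorem, $\sum_ja(t-j)(\varepsilon_j-\mu_0)$ converges. Hence $\sum_k\mu_0a(k)$ converges, and it vanishes by antisymmetry. Thus $Y\overset d=-Y$. ∎

## 4. Examples and limitations

**Example 4.1 (pairs do not suffice).** Let $Y_t=\varepsilon_t+\varepsilon_{t-1}+\varepsilon_{t-3}$ with non-Gaussian shocks. Every pair $(Y_t,Y_{t-k})$ has the form $(S+S_1,S+S_2)$, with independent $S,S_1,S_2$ and $S_1\overset d=S_2$. So every pair is exchangeable.

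The process and its reversal therefore have the same Laplace and copula spectral density kernels in the sense of [7]. Yet the filters $(1,1,0,1)$ and $(1,0,1,1)$ are inequivalent, and by Corollary 3.2 the process is irreversible.

**Example 4.2 (a spectral gap can hide the law of the shocks).** Let $A\not\equiv0$ be smooth, real, even and supported in $(2\pi/3,4\pi/3)$. Then $a$ is real and decays rapidly.

For small $\gamma\neq0$, the function $\psi(x)=\exp(-|x|+i\gamma x^3)$ is a characteristic function. Indeed, $\psi(x)-e^{-|x|}$ is Hermitian and twice continuously differentiable, and both it and its second derivative have $L^1$ norm $O(\gamma)$. Its Fourier transform is thus real and dominated by the Cauchy density.

For finitely supported $\xi$, the sequence $y_j=\sum_ta(t-j)\xi_t$ satisfies $\sum_jy_j^3=0$, because no three points of the support of $A$ add up to $0$ in $\mathbb T$. Hence $\prod_j\psi(y_j)=\prod_je^{-|y_j|}$. Cauchy shocks and shocks with characteristic function $\psi$ thus generate the same process.

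So the condition $A\ne0$, although superfluous for the filter, cannot be dropped from the last sentence of Corollary 3.1.

**Example 4.3 (newly covered models).** Theorem 3.1 applies to shocks with no finite moment of any positive order, to shocks outside every domain of attraction, and to band-limited filters. It also applies to a single observed series formed by adding a noncausal Cauchy component, a long-memory component with bounded shocks, and Gaussian noise. If the two filters are inequivalent, both are identified.

Theorem 3.2 applies to multivariate Student shocks with any number $\alpha>0$ of degrees of freedom. Any two nonzero linear functionals of such a vector both exceed $t$ in modulus with probability of order $t^{-\alpha}$, not $t^{-2\alpha}$, so they are dependent. Only one $\Pi_k$ can then be nonzero, and the filter is unique up to one shift and one constant matrix.

These results concern identification. We do not construct estimators, and we do not classify vector shocks with dependent coordinates when the filter is rank-deficient or some direction is Gaussian.

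## Appendix A: Technical details for Sections 2 and 3.1

### A.1. Three auxiliary lemmas

The first two lemmas concern a single component of (2.1), so we omit the index $\nu$.

**Lemma A.1.** *Under (A1), $\sum_k\|a(k)\|^2<\infty$ and $\sum_kg(a(k))<\infty$.*

**Proof.** Let $\tilde\varepsilon=\varepsilon_0-\varepsilon_1$ and $\tilde g(M)=\mathrm E(|M\tilde\varepsilon|^2\wedge1)$. The three-series theorem, applied to each coordinate of the symmetrized series, gives $\sum_k\tilde g(a(k))<\infty$.

Choose $R$ so large that $\mathrm E(\tilde\varepsilon\tilde\varepsilon'I\{|\tilde\varepsilon|\le R\})$ is positive definite and $\mathrm P(|\varepsilon_1|\le R)\ge1/2$. Then $\tilde g(M)\ge c\|M\|^2$ for $\|M\|\le1/R$, with some $c>0$. By monotonicity along rays, $\tilde g(M)\ge c(\|M\|^2\wedge R^{-2})$ for all real $M$. This gives the first assertion.

Restricting to the event $\{|\varepsilon_1|\le R\}$ gives $g(M)/2\le2\tilde g(M)+2R^2\|M\|^2$, and the second assertion follows. ∎

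**Lemma A.2.** *Under (A1), the left-hand side of (2.4) tends to $0$ in $L^1(\mathbb T)$.*

**Proof.** Let $\Phi_n\ge0$ be the Fejér kernel, so that $h(t/n)=\int\Phi_n(s)e^{ist}\,ds$. Then $A_{n,j}(\omega)=\int\Phi_n(s)e^{isj}A(\omega+s)\,ds$, and consequently

$$\sup_j\|A_{n,j}(\omega)-h(j/n)A(\omega)\|\le\int\Phi_n(s)\,\|A(\omega+s)-A(\omega)\|\,ds .$$

The integral of the right-hand side over $\omega$ tends to $0$, by continuity of translations in $L^1$.

For the second term, Jensen's inequality and Parseval's identity give

$$\int g(A_{n,j}(\omega))\,d\omega\le\mathrm E\Big(1\wedge\sum_{|t|<n}|a(t-j)\varepsilon_0|^2\Big)\le\sum_{|t|<n}g(a(t-j)).$$

Summing over $|j|>2n$ and dividing by $n$, we get at most $2\sum_{|k|>n}g(a(k))$. This tends to $0$ by Lemma A.1. ∎

**Lemma A.3.** *Let $f_1,\dots,f_P\in\ell^2(\mathbb Z;\mathbb R^d)$ be nonzero and pairwise inequivalent. For all large $m$, the functions $F_k(\omega_1)\otimes\dots\otimes F_k(\omega_m)$, $k=1,\dots,P$, are linearly independent modulo null sets of $H_m$.*

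**Proof.** We use a Gram matrix argument. Let $V_k$ be the function $F_k/(1+\sum_l|F_l|)$, normalized in $L^2$. It is enough to prove the claim for the bounded functions $V_k$.

Let $\gamma_{kl}(j)$ be the Fourier coefficients of $\omega\mapsto\langle V_k(\omega),V_l(\omega)\rangle$. They are square summable, and $\gamma_{kk}(0)=1$. In all other cases $|\gamma_{kl}(j)|<1$. Indeed, equality in the Cauchy–Schwarz inequality would give $F_k=ce^{ij\omega}F_l$ almost everywhere. For $k\ne l$ this contradicts inequivalence, and for $k=l$, $j\ne0$ it forces $F_k=0$.

The Gram matrix of the tensor products in $L^2(H_m)$ has entries

$$\int_{H_m}\prod_{q=1}^m\langle V_k(\omega_q),V_l(\omega_q)\rangle\,d\omega=\sum_j\gamma_{kl}(j)^m .$$

By dominated convergence, it tends to the identity matrix as $m\to\infty$. ∎

### A.2. Proof of Proposition 2.1

Let $\chi_0$ be a smooth probability density with compact support in $\{|\zeta|<\delta/2\}$, invariant under $\zeta\mapsto e^{i\theta}\zeta$. Put

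$$V(y)=\int\bar U(y+\operatorname{Re}C'\zeta)\,\chi_0(\zeta)\,d\zeta ,$$

which is a smooth function. There is a $\rho_0>0$, not depending on $\chi_0$, such that every $x\in\mathbb R^p$ with $|x|<\rho_0$ equals $C'\zeta_0$ for some $|\zeta_0|<\delta/2$. The function

$$\chi(\zeta)=\int_{\mathbb T}\chi_0(\zeta-e^{i\theta}\zeta_0)\,d\theta-\chi_0(\zeta)$$

is a $\delta$-window, and $U^{C,\chi}(y)=\int_{\mathbb T}V(y+x\cos\theta)\,d\theta-V(y)$.

Let $F$ denote $TV$ or any of its first partial derivatives. The hypothesis says that

$$\int_{\mathbb T}F(x\cos\theta)\,d\theta=F(0),\qquad|x|<\rho_0 .$$

A uniform point of the unit sphere in $\mathbb R^3$ has a first coordinate that is uniform on $[-1,1]$. That coordinate also has the form $R\cos\theta$, with $\theta$ uniform and independent of $R\in[0,1]$. Hence $\int_{-1}^1F(sx)\,ds=2F(0)$. Replacing $x$ by $\tau x$, multiplying by $\tau$ and differentiating at $\tau=1$, we find

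$$F(x)+F(-x)=2F(0).$$

So the even part of $TV$ is constant, and so is the gradient of its odd part. Thus $TV$ is affine on $\{|x|<\rho_0\}$.

As the support of $\chi_0$ shrinks, $V\to\bar U$ uniformly, and therefore $T\bar U$ is affine on the same ball. Finally, $2U=\bar U+y\cdot\nabla\bar U$ in the sense of distributions. If $T$ has order $m$, then $2TU=(m+1+y\cdot\nabla)T\bar U$, which is affine. ∎

## Appendix B: Proof of assertion 2 in Theorem 3.2

Replacing $\eta$ by $M\eta$ and $b$ by $bM^{-1}$, we may assume that $M=I$. Then $Q(\omega)=\sum_ke^{-ik\omega}E_k$, and by continuity (3.2) holds on all of $H_m$. We call the ranges of the $E_k$ *blocks*.

Taking $\omega=0$ in (3.2) gives $\kappa_{m,\chi}=\kappa^*_{m,\chi}$. The function $e^{-i\sum k_l\omega_l}$ is constant on $H_m$ only if all the $k_l$ are equal. Hence both forms vanish whenever two of their arguments lie in different blocks.

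### B.1. Identification up to polynomials

Let $x_1,x_2$ lie in different blocks, and let $x_3$ be arbitrary. Proposition 2.1 with $T=\partial_{x_1}\partial_{x_2}\partial_{x_3}$ shows that $\partial_{x_1}\partial_{x_2}u$ and $\partial_{x_1}\partial_{x_2}w$ are polynomials of degree at most two near $0$.

A difference $f(x_1+x_2)-f(x_1)-f(x_2)+f(0)$ is a double integral of $\partial_{x_1}\partial_{x_2}f$. Apply this to mollifications of $u$ and $w$, splitting off one block at a time. It follows that

$$u-\sum_ku\circ E_k\qquad\text{and}\qquad w-\sum_kw\circ E_k$$

are polynomials of degree at most four near $0$.

We may choose $\lambda$ so that $E_kB(\lambda)'=e^{ik\lambda}E_kA(\lambda)'$ for all $k$. Since windows are invariant under phase rotations,

$$(w\circ E_k)^{B(\lambda),\chi}=(w\circ E_k)^{A(\lambda),\chi}$$

near $0$, for all windows of small enough support. For $m\ge5$, the identity $\kappa_{m,\chi}=\kappa^*_{m,\chi}$ therefore reads $D^m(u-w)^{A(\lambda),\chi}(0)=0$. By Proposition 2.1, $u-w$ is a polynomial near $0$.

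Altogether, near the origin,

$$u=\sum_ku\circ E_k+R,\qquad w=\sum_ku\circ E_k+R^*,\tag{B.1}$$

where $R$ and $R^*$ are polynomials vanishing at $0$, and $R$ vanishes on each block.

### B.2. Removing the polynomials

Let $\mathcal D$ be the space of sequences $y_j=\sum_ta(t-j)'\xi_t$ with finitely supported real $\xi$. It is dense in $\ell^2(\mathbb Z;\mathbb R^p)$. Indeed, the Fourier series $\hat z$ of a sequence orthogonal to $\mathcal D$ satisfies $A\hat z=0$, and so vanishes.

Put $y_j^*=\sum_kE_ky_{j+k}$, and let $\varphi,\psi$ be the characteristic functions of $\varepsilon_0,\eta_0$. The equality in law of $\sum_t\xi_t'Y_t$ and $\sum_t\xi_t'Y_t^*$ gives

$$\prod_j\varphi(y_j)=\prod_j\psi(y_j^*),\qquad y\in\mathcal D.\tag{B.2}$$

Here and below, infinite sums and products are limits over $|j|\le J$.

Apply (B.2) to $sy$ with small $s$, and take continuous logarithms as in Step 1 of Theorem 2.1. The required summability comes from Lemma A.1. Now insert (B.1). The terms $u\circ E_k$ cancel by telescoping, which leaves

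$$\sum_j\big[R(sy_j)-R^*(sy_j^*)\big]=0 .$$

Let $R_q,R_q^*$ be the homogeneous parts of degree $q$. For $q\ge2$ the corresponding sums converge absolutely and are continuous on $\ell^2$. Separating the powers of $s$ and using the density of $\mathcal D$, we get

$$\sum_jR_q(y_j)=\sum_jR_q^*(y_j^*)\qquad\text{for all }y\in\ell^2,\ q\ge2 .$$

Take $y_j=xI\{j=0\}$. This gives $R_q(x)=\sum_kR^*_q(E_kx)$. Since $R_q$ vanishes on each block, so does $R_q^*$, and hence $R_q=0$. As $y\mapsto y^*$ is a bijection of $\ell^2$, also $R_q^*=0$.

For the linear parts, $R_1=0$ because it vanishes on each block, and $R_1^*(x)=i\mu'x$ with real $\mu$ by Hermitian symmetry. The coefficient of $s$ then gives $\sum_j\mu'y_j^*=0$ for $y\in\mathcal D$.

Put $\tilde\psi(x)=e^{-i\mu'x}\psi(x)$. We have shown that (B.2) holds with $\tilde\psi$ in place of $\psi$, and that

$$\varphi=\tilde\psi=\prod_k\varphi\circ E_k\quad\text{near the origin.}\tag{B.3}$$

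### B.3. From local to global

Let $y^0$ be finitely supported, and let $\bar k$ be the largest $|k|$ with $E_k\ne0$. Choose $J$ such that $y_j^0=0$ for $|j|\ge J-\bar k$. Let $y\in\mathcal D$ tend to $y^0$ in $\ell^2$.

Once $y$ is close to $y^0$, (B.3) applies to all factors with $|j|>J$, and both tail products in (B.2) are nonzero. Their ratio is

$$\frac{\prod_{|j|>J}\tilde\psi(y_j^*)}{\prod_{|j|>J}\varphi(y_j)}=\prod_k\prod_{|j|>J}\frac{\varphi(E_ky_{j+k})}{\varphi(E_ky_j)} .$$

This telescopes to finitely many factors $\varphi(E_ky_j)^{\pm1}$ with $J-\bar k\le|j|\le J+\bar k$, so it tends to $1$. Therefore

$$\prod_j\varphi(y_j^0)=\prod_j\tilde\psi\big((y^0)_j^*\big)$$

for every finitely supported $y^0$.

The choice $y_j^0=xI\{j=0\}$ gives $\varphi(x)=\prod_k\tilde\psi(E_kx)$. Replacing $x$ by $E_kx$ shows that $\varphi\circ E_k=\tilde\psi\circ E_k$. Hence $\varphi(x)=\prod_k\varphi(E_kx)$ for all $x\in\mathbb R^p$, which is the mutual independence of the $\Pi_k\varepsilon_0$.

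The choice $y_j^0=E_jx$, with $E_j=0$ for indices that do not occur, gives $\tilde\psi(x)=\prod_k\varphi(E_kx)=\varphi(x)$. Thus $\eta_0\overset d=\varepsilon_0+\mu$. ∎
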